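# The end-point of bound-muon decay: nuclear spin, recoil and two-loop logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the prediction for the end-point of the muon decay in orbit beyond a static, spinless nucleus and beyond next-to-leading logarithms. The spectrum depends on the hyperfine state: nuclear spin raises it by 1.7% in the state of muonic aluminum relevant to Mu2e and COMET. Recoil multiplies the standard prediction by $1-4m_\mu/M$, where $M$ is the nuclear mass, and changes the end-point exponent. We also find all logarithms of order $\alpha^2$ in the radiative factor. For aluminum, the estimated error of the corrections falls from about 1.5% to 0.5%.

---

The fastest electrons from a muonic atom owe their momentum to the nucleus. A virtual photon transfers about 105 MeV, and the neutrinos leave with almost nothing. Calculations of this decay in orbit (DIO) usually treat the photon as part of a static Coulomb field. A real nucleus moves, and it may carry a magnetic moment correlated with the muon spin. Here we find how both properties change the spectrum near its end-point, and we carry the radiative corrections to second order.

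These electrons are the irreducible background of the conversion searches Mu2e and COMET [1]. Both will use aluminum, whose nucleus has spin 5/2 and a large magnetic moment.

The tree-level spectrum is known to all orders in $Z\alpha$ from numerical solutions of the Dirac equation [2–5]. In those studies the nuclear field is spherical, and recoil enters only through energy shifts. An early treatment of recoil [6] used wave functions that are inadequate at the end-point [3].

Szafron and Czarnecki found the $\mathcal O(\alpha)$ correction for a single Coulomb exchange [7]. They later extended the leading logarithms to the whole spectrum, allowing for an error of order $Z\alpha\,\alpha\ln(m_\mu/m_e)$ [8]. The most precise end-point analysis is that of Fontes and Szafron [9], who derived a factorization theorem and resummed it with next-to-leading logarithmic (NLL′) accuracy. It omits recoil, nuclear spin, two-loop non-cusp evolution and the rapidity logarithms from electron loops. We supply the first two effects, and the last two at order $\alpha^2$.

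Let $m$, $M$ and $M_a$ be the masses of the muon, the nucleus and the muonic atom. The electron energy $E$ is at most $E_{\max}$. We define

$$
\Delta=\frac{E_{\max}-E}{m},\qquad x=1-\frac{E}{E_{\max}},\qquad \omega=\frac{M_a}{M}(E_{\max}-E),
$$

$$
a=\frac{\alpha}{\pi},\qquad L=\ln\frac{2E_{\max}}{m_e},\qquad \chi=\ln\frac{M_a}{M}.
$$

We work at the leading power of $\Delta$ and normalize to $\Gamma_0=G_F^2m^5/192\pi^3$. The calculation of Ref. [3] gives the spectrum $B\omega^5$, where $B$ contains the finite nuclear size and all Coulomb exchanges. We also assign to $B$ the vacuum polarization of the nuclear field.

We state the result before deriving it:

$$
\frac1{\Gamma_0}\frac{d\Gamma}{dE}=B\,\omega^5\,R_{\rm rec}\,R_{\rm spin}\,K. \tag{1}
$$

At the lowest order in $Z\alpha$, the nuclear factors are

$$
R_{\rm rec}=1-\frac{4m}{M}, \tag{2}
$$

$$
R_{\rm spin}=1-\frac{2\kappa}{3}\frac{\langle\vec\sigma\cdot\vec I\rangle}{I}+\frac{(I+1)(2I+3)}{5I(2I-1)}\left(\frac{m^2Q_sG_Q}{6ZG_C}\right)^2,\qquad \kappa=\frac{\mu_I\,m\,G_M}{2Zm_pG_C}. \tag{3}
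$$

Here $\vec\sigma/2$ and $\vec I$ are the muon and nuclear spins, $\mu_I$ is the magnetic moment in nuclear magnetons, $Q_s$ is the quadrupole moment, and $m_p$ is the proton mass. The charge, magnetic and quadrupole form factors $G_{C,M,Q}$ equal one at zero momentum transfer and are evaluated at the transfer $m$. The last term is absent for $I<1$.

The radiative factor is

$$
K=\frac{120\,e^{-\gamma_E\eta}}{\Gamma(6+\eta)}\,x^\eta\exp\left[a\left(\frac32L+c\right)+a^2\left(k_2+\Phi+c_2\right)\right], \tag{4}
$$

with

$$
\eta=2a\left[L-1+Z\chi+Z(Z-1)(\chi\coth\chi-1)\right], \tag{5}
$$

$$
k_2=-\frac29L^3+\frac{25}{18}L^2+\left(3\zeta_3-\frac{\pi^2}{4}-\frac{1219}{432}+\frac23c\right)L. \tag{6}
$$

The constant $c=-1.68$ follows from Ref. [7]. The function $\Phi$, given in (24), describes real pairs and vanishes for $\omega<2m_e$. The two-loop constant $c_2$ contains no logarithms, and we do not compute it.

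For aluminum in its lower hyperfine state,

$$
\frac{m}{\Gamma_0}\frac{d\Gamma}{dE}=1.260(6)(25)\times10^{-4}\;\Delta^{5.0236}. \tag{7}
$$

The first error belongs to the corrections studied here. The second is the unchanged charge-distribution error of $B$. Ref. [7] found $1.24(3)\times10^{-4}\Delta^{5.023}$.

We start with the tree-level amplitude, for an arbitrary nuclear current. As in Ref. [7], at the lowest order in $Z\alpha$ it is the wave function at the origin, $\Psi(0)$, times the amplitude for a muon and a nucleus at rest to exchange one hard photon.

Let $P$, $p$ and $k$ be the momenta of the muon, the electron and the neutrino pair. The nucleus supplies $q=p+k-P$. Let $V^\rho$ be the matrix element of its four-potential, multiplied by the lepton charge. For a massless electron, the current that couples to the neutrinos is

$$
J^\rho=\Psi(0)\,\bar u(p)\left[\gamma^\rho P_L\frac1{\not\!p+\not\!k-m}\not\!V+\not\!V\frac1{\not\!P-\not\!k}\gamma^\rho P_L\right]u(P). \tag{8}
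$$

At the end-point $k=0$. Write $j^\rho=\bar u\gamma^\rho P_Lu$. By the Dirac equation, the two terms in (8) are $\Psi(0)/m^2$ times

$$
-2p^\rho\,V\!\cdot\! j-m\,\bar u\gamma^\rho\!\not\!VP_Ru\qquad\text{and}\qquad 2P^\rho\,V\!\cdot\! j-m\,\bar u\!\not\!V\gamma^\rho P_Ru .
$$

Since $q\cdot j=-m\,\bar uP_Ru$, their sum is

$$
J^\rho=\frac{2\Psi(0)}{m^2}\left[(q\cdot j)\,V^\rho-(V\cdot j)\,q^\rho\right]. \tag{9}
$$

Only the field strength appears, so (9) is gauge invariant.

Let $\vec n$ be the electron direction and $\varphi$ the unit spinor of the muon. The electron spinor $\xi$ obeys $\vec\sigma\cdot\vec n\,\xi=-\xi$. With $u^\dagger u=2E$ for the electron,

$$
j^\rho=\sqrt E\;\xi^\dagger(1,-\vec\sigma)\,\varphi,\qquad q\cdot j=-m\sqrt E\;\xi^\dagger\varphi. \tag{10}
$$

Next we need the phase space. At the end-point the final nucleus has energy $E'=M_a-E$ and momentum $E$. Its rapidity is therefore $\ln[(E'+E)/M]=\chi$, and its velocity is $w=(\cosh\chi,-\vec n\sinh\chi)$. To first order in $k$, its mass-shell condition reads $w\cdot k=\omega$.

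Integration over the neutrinos at fixed $k$ gives $(k^\rho k^\sigma-k^2g^{\rho\sigma})/12\pi$. Over the forward light cone,

$$
\int d^4k\,\delta(\omega-w\cdot k)\,(k^\rho k^\sigma-k^2g^{\rho\sigma})=\frac{4\pi}5\,\omega^5\,(2w^\rho w^\sigma-g^{\rho\sigma}).
$$

Including the electron phase space, we obtain

$$
\frac{d\Gamma}{dE}=\frac{G_F^2E\,\omega^5}{60\pi^5}\left\langle 2|w\cdot J|^2-J\cdot J^*\right\rangle. \tag{11}
$$

The brackets denote a sum over final spins and an average over $\vec n$.

Consider first a spinless nucleus, keeping the full dependence on $m/M$. At this order in $Z\alpha$, $M_a=M+m$. The reduced mass is then $me^{-\chi}$, so $\Psi(0)^2=(Z\alpha m)^3e^{-3\chi}/\pi$. The momentum transfer is $Q^2=-q^2=m^2e^{-\chi}$, and

$$
q=Q\left(-\sinh\tfrac\chi2,\ \vec n\cosh\tfrac\chi2\right),\qquad
V=-\frac{4\pi Z\alpha G_C}{Q^2}\cosh\tfrac\chi2\left(\cosh\tfrac\chi2,\ -\vec n\sinh\tfrac\chi2\right).
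$$

In particular, $E=Q\cosh(\chi/2)$. Equations (9) and (10) give a light-like current,

$$
J^\rho=\frac{8\pi Z\alpha\,G_C\Psi(0)\sqrt E}{m^2Q}\cosh\tfrac\chi2\;(\xi^\dagger\varphi)\,(1,\vec n).
$$

Using $w\cdot(1,\vec n)=e^\chi$ and $\langle|\xi^\dagger\varphi|^2\rangle=1/2$, we find

$$
\frac1{\Gamma_0}\frac{d\Gamma}{dE}=\frac{1024\,(Z\alpha)^5}{5\pi m^6}\,G_C^2(Q^2)\;e^{-\chi}\cosh^4\tfrac\chi2\;\,\omega^5. \tag{12}
$$

For $\chi=0$ and $G_C=1$ this is the leading term of Ref. [7].

To combine (12) with $B$ we must remove the recoil dependence that $B$ already has. In Ref. [3] the field is static, the muon mass is not reduced, and the electron wave function is taken at an energy lowered by $T=m^2/2M$. In (8), this prescription means $k=(T,\vec0)$, $E=m-T$ and $V^0=-4\pi Z\alpha G_C(E^2)/E^2$. It gives

$$
J^\rho=-\frac{2\Psi(0)V^0}{E^2}\left[p^\rho\,\bar uP_Ru+Tj^\rho\right]=-\frac{2m\Psi(0)V^0\sqrt E}{E^2}\,(\xi^\dagger\varphi)\,(1,\vec n)+\ldots
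$$

The dots stand for a transverse vector of order $T$, which contributes only quadratically.

With $w=(1,\vec 0)$, Eq. (11) then yields $G_C^2(E^2)(m/E)^6=G_C^2(E^2)(1+3m/M)$ in place of $G_C^2(Q^2)(1-m/M)$ in (12). The form factors agree to first order because $E^2\simeq Q^2$. The ratio of the two results is (2).

Now we turn to the nuclear spin. Its effect is already small, so we set $\chi=0$. A magnetic dipole adds the vector potential

$$
\vec V=iV^0\,\vec n\times\vec h,\qquad \vec h=\kappa\,\vec I/I .
$$

Let $\vec h_\perp$ be the part of $\vec h$ transverse to $\vec n$. Then $i\vec\sigma\cdot(\vec n\times\vec h)=(\vec\sigma\cdot\vec n)(\vec\sigma\cdot\vec h_\perp)$. Apart from the common factor $-2\Psi(0)V^0/\sqrt m$, the components of (9) are

$$
J^0=\xi^\dagger\varphi,\qquad \vec n\cdot\vec J=\xi^\dagger(1-\vec\sigma\cdot\vec h_\perp)\varphi,\qquad \vec J_\perp=i\,\vec n\times\vec h\;\xi^\dagger\varphi .
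$$

The bracket in (11) is now $|J^0|^2+|\vec J|^2$. With $\Lambda=\xi\xi^\dagger=(1-\vec\sigma\cdot\vec n)/2$, it is the expectation value of

$$
\Lambda+(1-\vec\sigma\cdot\vec h_\perp)\Lambda(1-\vec\sigma\cdot\vec h_\perp)+\Lambda\vec h_\perp^{\,2}=1-\vec\sigma\cdot\vec n-\vec\sigma\cdot\vec h_\perp+\mathcal O(\kappa^2). \tag{13}
$$

Averaging over $\vec n$ gives $1-\frac23\vec\sigma\cdot\vec h$, which is the magnetic term in (3).

This interference would vanish for uncorrelated spins. In a hyperfine state with total angular momentum $F$, however,

$$
\langle\vec\sigma\cdot\vec I\rangle=\begin{cases}I,&F=I+\frac12,\\ -(I+1),&F=I-\frac12.\end{cases} \tag{14}
$$

The effect therefore survives even when the atoms are unpolarized. A hyperfine dependence of the rate is familiar from muon capture [10].

No other multipole interferes with the Coulomb monopole. The rate averaged over $\vec n$ is a scalar, and $\vec\sigma$ can form a scalar only with a nuclear operator of rank one.

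The largest quadratic term comes from the quadrupole, which multiplies $V^0$ by

$$
1-\frac{m^2Q_sG_Q}{6ZG_C}\;\frac{3(\vec n\cdot\vec I)^2-I(I+1)}{I(2I-1)} .
$$

The mean square of the last numerator is $I(I+1)(2I-1)(2I+3)/5$, and this completes (3). In aluminum the omitted magnetic square and magnetic–quadrupole product are each a few times $10^{-4}$.

We now derive the radiative factor, leaving out closed electron loops at first. Photons with wavelengths larger than the atom see only the external charges. The atom enters with charge $Z-1$, and the nucleus and the electron leave with charges $Z$ and $-1$. Their radiation exponentiates [11], with

$$
\eta=-2a\sum_{i<j}e_ie_j\,(\chi_{ij}\coth\chi_{ij}-1).
$$

Here $\chi_{ij}$ are the relative rapidities, and the sign of the incoming charge is reversed.

The rapidities are $L$ for the atom and the electron, $\chi$ for the atom and the nucleus, and $L+\chi$ for the two back-to-back final particles. Substitution gives (5). The term $Z\chi$ is the interference of radiation from the electron and from the nucleus, known from electron scattering [12]. Corrections from resolving the atom are of order $a(Z\alpha)^2$.

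The total photon energy $\varepsilon$ in the frame of the final nucleus is distributed in proportion to $\eta\, e^{-\gamma_E\eta}\varepsilon^{\eta-1}/\Gamma(1+\eta)$ [11]. Folding this with $(\omega-\varepsilon)^5$ gives the prefactor of (4).

The remaining dependence on $m_e$ follows from collinear factorization [13]. Without electron loops the coupling does not run, and the derivative of the spectrum with respect to $2L$ is its convolution with the splitting function. For $z\to1$, through two loops, that function is [14]

$$
\frac{a}{(1-z)_+}+b\,\delta(1-z),\qquad b=\frac34a+\frac{a^2}4\left(\frac38-\frac{\pi^2}2+6\zeta_3\right).
$$

Acting on $x^{5+\eta}$, it gives

$$
\frac{\partial\ln K}{\partial L}=2a\left[\ln x-\psi(6+\eta)-\gamma_E\right]+2b. \tag{15}
$$

Since $\partial\eta/\partial L=2a$, the prefactor of (4) reproduces the first term. The exponential must therefore contain

$$
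2bL=\frac32aL+a^2\left(\frac3{16}-\frac{\pi^2}4+3\zeta_3\right)L. \tag{16}
$$

This also fixes the scale in the exponentiation, which was a source of error in Ref. [7].

Multiple Coulomb exchange leaves (15) intact. This needs an argument, because collinear radiation forms at distances $r$ between $1/E$ and $E/m_e^2$, within reach of the Coulomb field. We use the familiar fact that a fast particle only acquires a phase there (see Ref. [15] for the analogous factorization in beta decay).

A static gauge transformation brings the potential to the form $V^0(r)(1,\vec r/r)$. A splitting formed at the distance $r$ involves virtualities of order $E/r$ and angles $\theta^2\sim1/(Er)$ to the radial direction. In the squared Dirac operator, $V^2$ vanishes. The terms $p\cdot V\sim EV^0\theta^2$ and $\partial\cdot V$, and the spin term, are all of order $Z\alpha/r^2$.

The field thus multiplies the logarithmic integrand $dr/r$ by $1+\mathcal O(Z\alpha/Er)$. The correction is confined to $r\sim1/E$. It changes $c$, but it produces no term $Z\alpha\,aL$.

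At the lowest order in $Z\alpha$ we can read $c$ from Ref. [7]. The relative correction found there is $a$ times

$$
2(L-1)\ln\Delta+6.31-\frac{26}{15}\ln\frac m{m_e}.
$$

It includes vacuum polarization terms that we have assigned to $B$: $\frac43\ln\frac m{m_e}-\frac{10}9+0.12$ from the hard photon, and $2\times3.27$ from $\Psi(0)^2$. Expanding (4) for a static nucleus gives $2(L-1)(\ln\Delta-\frac{137}{60})+\frac32L+c$. The logarithms agree, and

$$
c=6.31-6.54+\frac{10}9-0.12+\frac{137}{30}(\ln2-1)-\frac32\ln2=-1.68. \tag{17}
$$

The nuclear form factor is an overall factor in these diagrams, so (17) also holds for an extended nucleus.

It remains to insert an electron loop in a photon attached to the lepton line, or to let that photon become a real pair. Loops with more than two photon vertices either belong to $B$ or cost further powers of $Z\alpha$ or $\alpha$. We use the dispersive method applied to free-muon decay in Ref. [16]. Related two-loop results for other processes are in Ref. [17].

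Let $a\delta_V$ and $a\delta_R$ be the virtual and real one-loop corrections for a photon of mass $\lambda$. Then

$$
\delta_{\rm pair}=\frac{2a^2}3\int_{2m_e}^\infty\frac{d\lambda}\lambda\,\varrho\,(\delta_V+\delta_R),\qquad \varrho=\left(1+\frac{2m_e^2}{\lambda^2}\right)\sqrt{1-\frac{4m_e^2}{\lambda^2}}. \tag{18}
$$

The $V-A$ current needs no renormalization, so $\delta_V$ vanishes for $\lambda\gg m$. All logarithms come from $\lambda\ll m$, where we can reconstruct $\delta_V$ from $c$.

For $\lambda\ll m_e$, photons with energy below $\varepsilon$ contribute [18]

$$
\delta_R=2(L-1)\ln\frac{2\varepsilon}\lambda+1+L-L^2-\frac{\pi^2}6 .
$$

By the definition of $c$, $\delta_V+\delta_R=2(L-1)\ln(\varepsilon/E)+\frac32L+c$. With $\ell=\ln(2E/\lambda)$ and $t=\ln(m_e/\lambda)=\ell-L$, this gives

$$
\delta_V=-\ell^2+\frac52\ell+t^2-\frac t2+c-1+\frac{\pi^2}6\qquad(\lambda\ll m_e). \tag{19}
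$$

For arbitrary $\lambda/m_e$, write $\delta_V=\delta_V^{(0)}(\ell)+g(\lambda/m_e)$, where $\delta_V^{(0)}$ refers to a massless electron. Only collinear photons contribute to $g$. Mass singularities cancel in the inclusive sum [19], so $ag$ is minus the change that $m_e$ causes in the total probability of collinear emission. That probability follows from the tree-level splitting,

$$
dW=\frac a2\,dz\,\frac{dk_\perp^2}D\left[\frac{1+z^2}{1-z}-\frac{z(1-z)(2m_e^2+\lambda^2)}D\right],\qquad D=k_\perp^2+(1-z)^2m_e^2+z\lambda^2 .
$$

Integrating over $k_\perp^2$ and setting $y=\lambda/m_e$, we obtain

$$
g=\frac12\int_0^1dz\left\{\frac{1+z^2}{1-z}\ln\left[1+\frac{(1-z)^2}{zy^2}\right]+\frac{z(1-z)(2+y^2)}{(1-z)^2+zy^2}-(1-z)\right\}. \tag{20}
$$

This function falls as a power for large $y$, so its integral in (18) contributes only to $c_2$.

For small $y$, the three terms in braces integrate to $2t^2-3t+\frac{\pi^2}2+\frac94$, $\;2t-2$ and $-\frac12$. Hence $g\to t^2-\frac t2+\frac{\pi^2}4-\frac18$. When we subtract this from (19), $t$ cancels, as it must:

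$$
\delta_V^{(0)}=-\ell^2+\frac52\ell+c-\frac78-\frac{\pi^2}{12}\qquad(\lambda\ll m). \tag{21}
$$

To integrate (21), put $u=\ln(\lambda/m_e)=L-\ell$ and set $\varrho=0$ below threshold. Split $\varrho$ into the step function $\theta(u)$ and a remainder that decays exponentially. Expanding

$$
\int du\,\varrho\,e^{-2su}=\frac{3\,\Gamma(2+s)^2}{s\,\Gamma(4+2s)}
$$

in $s$ gives the moments of the remainder,

$$
\int du\,(\varrho-\theta)=-\frac56,\qquad \int du\,u\,(\varrho-\theta)=\frac{\pi^2}{24}-\frac79. \tag{22}
$$

Up to terms independent of $L$, the step function and the remainder contribute, respectively,

$$
-\frac{L^3}3+\frac54L^2+\left(c-\frac78-\frac{\pi^2}{12}\right)L\qquad\text{and}\qquad\frac56L^2+\left(\frac{\pi^2}{12}-\frac{25}{12}-\frac{14}9\right)L
$$

to $\int du\,\varrho\,\delta_V^{(0)}$. The virtual pairs therefore give $a^2$ times

$$
-\frac29L^3+\frac{25}{18}L^2+\left(\frac23c-\frac{325}{108}\right)L. \tag{23}
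$$

Adding the two-loop term of (16), we arrive at (6).

A real pair is soft, and its mass $\lambda\ge2m_e$ allows us to treat the fast electron as light-like. For a photon of energy $\lambda\cosh\vartheta$, the eikonal current gives the emission probability $a\tanh\vartheta\,(2\vartheta-\tanh\vartheta)\,d\vartheta$. Weighting it with the neutrino phase space, we find

$$
\Phi=\frac23\int_{2m_e}^\omega\frac{d\lambda}\lambda\,\varrho\int_0^{\operatorname{arcosh}(\omega/\lambda)}d\vartheta\,\tanh\vartheta\,(2\vartheta-\tanh\vartheta)\left(1-\frac{\lambda\cosh\vartheta}\omega\right)^5. \tag{24}
$$

This completes the derivation of (4).

The pair terms can be checked independently. For a sharp cut $m_e\ll\varepsilon\ll E$, let $d=\ln(\varepsilon/E)$. For $\lambda\ll\varepsilon$, the emission probability integrates to $\delta_R=(\ell+d)^2-(\ell+d)+1-\pi^2/12$. The $L$-dependent part of (18) is then $a^2$ times

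$$
\left(\frac12+\frac{2d}3\right)L^2+\left[\frac23\left(d^2-d+c-1\right)-\frac{10}9d-\frac1{12}-\frac{\pi^2}9\right]L .
$$

Fragmentation-function evolution [13,14] gives the same expression. The $L^2$ term comes from the running coupling in the one-loop kernel. The term $\frac23(d^2-d+c-1)$ comes from the running coupling in the hard coefficient. The rest is the electron-loop part of the two-loop kernel.

We now specialize to aluminum, with $M=25126.5$ MeV and $E_{\max}=104.971$ MeV [8]. Then $L=6.018$, $\chi=0.004178$ and

$$
\eta=0.02357,\qquad K=0.9638\,x^\eta .
$$

Without recoil, $\eta$ would be $0.02331$.

The two-loop logarithms are small: $a^2k_2=-8\times10^{-5}$, and $a^2\Phi<10^{-5}$ for $\omega<2$ MeV. Further running of the coupling, included in the NLL′ resummation, first adds $-\frac2{27}a^3L^4\approx-10^{-6}$ to the exponent, and we drop it.

The nuclear moments are $\mu_I=3.6415$ and $Q_s=14.7\ {\rm fm}^2$ [20]. The $F=3$ level decays to $F=2$ at the measured rate $41(9)\ \mu{\rm s}^{-1}$ [21]. The experiments wait several hundred nanoseconds before counting, so they observe the $F=2$ state.

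We have to assume values for two form-factor ratios. We take $G_M/G_C=1.0(1)$, which allows the magnetic and charge radii to differ by 10%. We take $G_Q/G_C=1.2(2)$, as for a quadrupole density concentrated near 3.5 fm. Then $\kappa=0.0158$, and

$$
R_{\rm spin}(F=2)=1+0.0147+0.0023=1.017,\qquad R_{\rm rec}=0.983 .
$$

The two factors cancel in this state by accident. Their product is 0.975 in the $F=3$ state. For the spinless targets $^{28}$Si and $^{12}$C it is 0.984 and 0.962.

For $B$ we use $8.98\times10^{-17}\ {\rm MeV}^{-6}$ [3], increased by 2.5% for vacuum polarization [8]. Converting $\omega^5$ to $\Delta^5$ supplies $(M_a/M)^5=1.021$. This kinematic factor is implicit in Ref. [3] but absent from the formula of Ref. [7], and it accounts for most of the shift in the central value. Multiplying all factors gives (7).

The uncertainty of the corrections is dominated by further Coulomb exchanges in the spin and recoil terms, which we have not calculated. Following Ref. [7], we estimate their relative size as $f=G_C\pi Z\alpha\simeq0.2$. Together with the form-factor ratios, this gives 0.35% for $R_{\rm spin}$. It gives the same for $R_{\rm rec}$.

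The corresponding error of $K$ is $a|c|f\simeq0.1\%$. It replaces the 0.7% of Ref. [7], because the collinear logarithm is now under control. The sum in quadrature is 0.5%, against about 1.5% for the part of the error in Ref. [7] that is unrelated to the charge distribution. These figures are estimates and not bounds.

We have not reduced the 2% error of $B$ [3], and we have not included nuclear excitation, real or virtual. Higher powers of $\Delta$ are known numerically at tree level [3] and must be added when $E_{\max}-E$ approaches 1 MeV.

In summary, the end-point amplitude (9) depends only on the field strength of the nucleus, which makes recoil and nuclear spin easy to include. In aluminum each changes the background by 1.7%, more than the error previously assigned to the radiative corrections. The radiative factor now contains every logarithm of order $\alpha^2$, and its exponent includes recoil. The same exponent sets the height of the radiative tail of a conversion signal, which recoil raises by 1.1%. Further progress depends mainly on a better nuclear charge distribution.
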